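\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tb}{\tilde b}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\hfill$\diamond$}

\begin{document}
\title{Online Advertisement, Dual Prices\\ and the Exact Revenue--Overdraft Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how much overdraft a search service provider must accept in order to come within $\epsilon$ of the optimal revenue under long-term average budgets. Tan and Srikant, who introduced this problem, gave an upper bound of order $1/\epsilon$ and a lower bound of order $\log(1/\epsilon)$. We show that the answer is decided by the optimal dual prices of the underlying linear program. If zero is the only optimal price vector, the least expected overdraft stays bounded. If the optimal price vector is unique and nonzero, it is $(\kappa+o(1))\log(1/\epsilon)$. In all other instances it is $(K+o(1))/\epsilon$. We identify both constants: $\kappa$ through a finite-dimensional optimization problem, and $K$ through a variational formula. The number of clients, keywords and webpage slots is arbitrary, and no nondegeneracy condition is imposed.

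The lower bounds hold for all algorithms, stationary or not, even if the query arrival rates are known. A single family of algorithms that does not know these rates attains both constants. We also show that the original matching algorithm, with its threshold retuned, attains the optimal order in every instance.
\end{abstract}

\section{Introduction}
A search service provider charges its clients for clicks, and each client limits its average spending by a budget. Since queries and clicks are random, the provider must sometimes either give up revenue or serve a client beyond its budget. Tan and Srikant \cite{TS} measured the excess service by an ``overdraft queue'' and studied the resulting tradeoff. Their model is the following.

\noindent\hrulefill\\
\textbf{Online Advertising Model:}

There are $n$ clients and finitely many keywords and webpage slots. Independently in each time slot, keyword $q$ is queried with probability $\nu_q>0$, and there is no query with probability $1-\nu>0$, where $\nu=\sum_q\nu_q$. The provider answers a query for $q$ with some $M\in\cM_q$, the set of all matchings (possibly partial or empty) made of the client--slot pairs permitted for $q$. Each pair $(i,s)\in M$ is clicked independently with probability $c_{qis}\in[0,1]$, and a click costs client $i$ the integer amount $r_{qi}\ge0$. Pairs with $c_{qis}r_{qi}=0$ earn nothing and are treated as not permitted.

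A budgeting cycle consists of $N$ time slots. Let $A_i(k)$ be the charge to client $i$ in cycle $k$. At the end of the cycle, a budget $\tb_i(k)\in\{\lfloor b_i\rfloor,\lceil b_i\rceil\}$ with mean $b_i>0$ is drawn, independently of everything else. The overdraft queues start empty and obey
\[
Q(k+1)=[Q(k)+A(k)-\tb(k)]^+ .
\]
An algorithm is any non-anticipating, possibly randomized, rule for choosing the matchings.

\noindent\hrulefill

The main theorem of \cite{TS} achieves a revenue loss of $O(\epsilon)$ with overdraft $O(1/\epsilon)$. The lower bound given there is of order $\log(1/\epsilon)$. We close this gap for every instance of the model, up to a factor $1+o(1)$ whenever the optimal overdraft diverges.

\subsection{Related Work}
Tradeoffs of this type were first studied for wireless links. Berry and Gallager \cite{BG} proved a square-root law for strictly convex costs, and Neely \cite{N07} found that piecewise linear costs can allow a logarithmic backlog. For general networks, Huang and Neely \cite{HN} showed that max-weight queues are exponentially attracted to a multiple of the optimal Lagrange multiplier, provided that it is unique and the dual function is locally polyhedral. They deduced an $O(\log^2(1/\epsilon))$ delay bound. Under the same conditions, Supittayapornpong and Neely \cite{SN} obtained an exponentially small optimality gap and drop rate with finite buffers. For one queue, Neely \cite{N14} showed that the plain drift-plus-penalty rule already attains a logarithmic backlog when the arrival rate avoids the vertices of the cost curve.

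Several growth orders have been separated in one-dimensional systems. Vineeth and Mukherji \cite{VM} did so for state-dependent $M/M/1$ queues. Recently, Qu and Varma \cite{QV} identified the orders $\log(1/\epsilon)$, $1/\sqrt\epsilon$ and $1/\epsilon$ for a single server with controlled arrivals. Onyeze et al.\ \cite{OSHB} found a related transition, from $1/B$ to exponentially small inefficiency, for fair allocation from a store of capacity $B$.

Our methods have several sources. Banerjee, Kanoria and Qian \cite{BKQ} obtained optimal large deviations exponents in closed networks by scaled max-weight policies, and the Lyapunov function in Section~\ref{sec:steer} adapts their minimum of scaled queue lengths. Our formula for $K$ is of the kind met in ergodic singular control \cite{Hynd}, and the projection behind it is a workload reduction in the sense of \cite{HvM}. Comparing discrete and continuous Bellman inequalities by mollification is an idea of Krylov \cite{Kry}. We also use the vanishing discount method \cite{Sen} and certainty-equivalent control \cite{Man}.

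\subsection{Our Contributions and Comparison to Prior Work}
In view of \cite{HN,SN,N14}, a logarithmic upper bound under a unique multiplier is to be expected, and we do not claim that order as new. To our knowledge, the following results are new.

First, we classify all instances with any number of queues. In particular, uniqueness of the multiplier is not only sufficient but necessary for any improvement on the order $1/\epsilon$, and no intermediate order such as $1/\sqrt\epsilon$ occurs. This holds even when some clicks are deterministic.

Second, we find the leading constant in both divergent regimes. In the logarithmic regime we describe the whole region of achievable per-client overdrafts. In the $1/\epsilon$ regime the set of multipliers may have any dimension, and the primal optimum need not be unique.

Third, we attain these constants without knowing the arrival rates. The algorithm that does so solves a dynamic program whose size is exponential in $n$. If the optimal order suffices, the matching algorithm of \cite{TS} is enough.

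\subsection{Organization of the Paper}
Section~\ref{sec:opt} sets up the linear program and states the main theorem. Section~\ref{sec:alg} presents three algorithms, whose analysis is carried out in the Appendix. Section~\ref{sec:lb} proves the lower bounds and completes the proof of the main theorem. Section~\ref{sec:con} concludes.

\section{The Optimization Problem and the Optimal Tradeoff}\label{sec:opt}
Throughout, $\|\cdot\|$ is the Euclidean norm, $\one$ is the all-ones vector, and $r_{\max}=\max_{q,i}r_{qi}$. The letters $C$ and $\zeta$ denote positive constants that may change from line to line. They may depend on the instance, but not on time or on the parameters $\epsilon$, $\alpha$ and $B$. Revenue is measured per budgeting cycle.

\subsection{Plans and Dual Prices}
A \emph{plan} is a deterministic rule for one cycle. It selects each matching from the current query and the earlier queries and clicks of that cycle. The set $\Pi$ of plans is finite. Every algorithm amounts to choosing a plan $\pi(k)$ at the start of cycle $k$, using the past and private randomness. Let $X_\pi$ be distributed as $A-\tb$ under plan $\pi$, and put
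\[
m_\pi=E[X_\pi],\qquad \lambda_\pi=m_\pi+b,\qquad S_\pi=E[X_\pi X_\pi^{\top}].
\]
Call a cycle \emph{quiet} if no query arrives and $\tb\ge\one$. This event has positive probability, and on it $X_\pi\le-\one$.

The offline optimal revenue is
\begin{equation}\label{eq:lp}
R^*=\max\Big\{\sum_\pi p_\pi\,\one\cdot\lambda_\pi:\ p\text{ a probability vector on }\Pi,\ \sum_\pi p_\pi m_\pi\le0\Big\}.
\end{equation}
Let $\cP$ be its set of optimal solutions. Let $a(q,M)\in\bbR^n$ be the vector of mean charges of matching $M$, so that $a_i(q,M)=c_{qis}r_{qi}$ if $(i,s)\in M$ and $a_i(q,M)=0$ if $i$ is unmatched. The dual function is
\begin{equation}\label{eq:dual}
D(\delta)=\max_\pi\{\one\cdot\lambda_\pi-\delta\cdot m_\pi\}
=\delta\cdot b+N\sum_q\nu_q\max_{M\in\cM_q}(\one-\delta)\cdot a(q,M).
\end{equation}
This is $N$ times the dual function of \cite{TS}, so $R^*=\min_{\delta\ge0}D(\delta)$ is $N$ times the optimum used there. A matching that attains the last maximum is called \emph{$\delta$-optimal}. A plan attains $D(\delta)$ exactly when it almost surely uses only such matchings. The set of optimal prices
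\[
\Lambda=\{\delta\ge0:D(\delta)=R^*\}
\]
is a nonempty polytope. It lies in $[0,1]^n$, because $D$ is strictly increasing in $\delta_i$ beyond $1$.

Write $\ell(\pi)=R^*-\one\cdot\lambda_\pi$. By \eqref{eq:dual}, a vector $\delta\ge0$ satisfies
\begin{equation}\label{eq:char}
\delta\in\Lambda\iff \ell(\pi)+\delta\cdot m_\pi\ge0\ \text{ for all }\pi .
\end{equation}
Fix $\delta^*$ in the relative interior of $\Lambda$, and define
\[
g(\pi)=\ell(\pi)+\delta^*\cdot m_\pi,\qquad \Pi^*=\{\pi:g(\pi)=0\},\qquad I=\{i:\delta^*_i>0\}.
\]
Let $W$ be the linear span of $\Lambda-\delta^*$, and let $P$ be the orthogonal projection onto $W$. If $v\in W$, then $\delta^*\pm tv\in\Lambda$ for small $t>0$. Nonnegativity of these prices and \eqref{eq:char} give
\begin{equation}\label{eq:proj}
Pe_i=0\quad(i\notin I),\qquad Pm_\pi=0\quad(\pi\in\Pi^*).
\end{equation}
By complementary slackness, a feasible $p$ lies in $\cP$ if and only if it is supported on $\Pi^*$ and $\sum_\pi p_\pi m_\pi$ vanishes on $I$.

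\subsection{Loss, Overdraft and Steady States}
The \emph{loss} and \emph{overdraft} of an algorithm $\varpi$ are
\[
\bar\ell(\varpi)=\limsup_{T\to\infty}\frac1T\sum_{k<T}E[\ell(\pi(k))],\qquad
\bar Q(\varpi)=\limsup_{T\to\infty}\frac1T\sum_{k<T}E[\one\cdot Q(k)].
\]
The object of this paper is
\[
Q^*(\epsilon)=\inf\{\bar Q(\varpi):\bar\ell(\varpi)\le\epsilon\}.
\]

Put $X(k)=A(k)-\tb(k)$, and let $U(k)=Q(k+1)-Q(k)-X(k)\ge0$ be the unused budget. It is bounded and integer valued, and $U_i(k)>0$ requires $Q_i(k)<\lceil b_i\rceil$. Call cycle $k$ \emph{costly} if $\pi(k)\notin\Pi^*$ or if $U_i(k)>0$ for some $i\in I$. Summing the identity
\[
E[\ell(\pi(k))]=E[g(\pi(k))+\delta^*\cdot U(k)]-\delta^*\cdot E[Q(k+1)-Q(k)]
\]
gives
\begin{equation}\label{eq:costup}
\bar\ell(\varpi)\le C\limsup_{k\to\infty}\Pr(\text{cycle $k$ is costly}).
\end{equation}

A \emph{steady state} is a random tuple $(Q,\pi,X,U)$ with three properties: $E\|Q\|<\infty$; given $(Q,\pi)$, the vector $X$ has the law of $X_\pi$; and $Q'=[Q+X]^+=Q+X+U$ has the same law as $Q$. Its loss is $E[\ell(\pi)]$ and its overdraft is $E[\one\cdot Q]$. Since $E[m_\pi+U]=0$,
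\begin{equation}\label{eq:costlow}
E[\ell(\pi)]=E[g(\pi)+\delta^*\cdot U]\ge\zeta\Pr(\text{costly})\ge0 .
\end{equation}

Suppose $\bar Q(\varpi)<\infty$, and sample $(Q(k),\pi(k),X(k),U(k))$ at a uniformly random $k<T$. These laws are tight on a countable set, and the laws of $Q(k)$ and $Q(k+1)$ differ by at most $1/T$. Hence every limit point as $T\to\infty$ is a steady state, which we call a steady state of $\varpi$. By Fatou's lemma, its loss and overdraft are at most $\bar\ell(\varpi)$ and $\bar Q(\varpi)$. If the queues of $\varpi$ are uniformly bounded, each of these two values is attained by some steady state of $\varpi$.

\subsection{The Main Theorem}
We first define the two constants. For $\theta\in\bbR^n$, let
\[
H(\theta)=\min_{\pi\in\Pi^*}\log E[e^{-\theta\cdot X_\pi}].
\]
Backward induction over the time slots of a cycle makes this explicit:
\[
H(\theta)=N\log\Big(1-\nu+\sum_q\nu_q\min_{M}\prod_{(i,s)\in M}\big(1-c_{qis}+c_{qis}e^{-\theta_ir_{qi}}\big)\Big)+\sum_i\log E[e^{\theta_i\tb_i}],
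\]
where $M$ ranges over the $\delta^*$-optimal matchings for $q$.

\begin{definition}[``Overdraft Region'']
Suppose $\Lambda=\{\delta^*\}$. Let $\Theta$ be the set of nonzero $\theta\ge0$ that are supported on $I$ and satisfy $H(\theta)\ge0$. Define
\[
\cX=\{x\ge0:\theta\cdot x\ge1\ \text{ for all }\theta\in\Theta\},\qquad \kappa=\min_{x\in\cX}\one\cdot x .
\]
\fin
\end{definition}

\begin{definition}[``Diffusion Constant'']
Let $\cF$ be the set of $C^2$ functions $f$ on $\bbR^n_+$ with $\nabla f(x)\in\Lambda$ for all $x$. Define
\[
\cL f(x)=\frac12\min_{p\in\cP}\sum_\pi p_\pi\tr\big(S_\pi\nabla^2f(x)\big),\qquad
\Gamma=\sup_{f\in\cF}\ \inf_{x\ge0}\{\cL f(x)+\one\cdot x\},\qquad K=\frac{\Gamma^2}4 .
\]
\fin
\end{definition}

\begin{theorem}\label{thm:main}
For every instance, exactly one of the following holds as $\epsilon\to0$.
\begin{itemize}
\item[(a)] $\Lambda=\{0\}$, and $Q^*(\epsilon)\le Q^*(0)<\infty$.
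\item[(b)] $\Lambda$ is a single nonzero point, $0<\kappa<\infty$, and $Q^*(\epsilon)=(\kappa+o(1))\log(1/\epsilon)$.
\item[(c)] $\Lambda$ has more than one point, $0<K<\infty$, and $Q^*(\epsilon)=(K+o(1))/\epsilon$.
\end{itemize}
Moreover, the algorithms $\varpi_\alpha$ of Section~\ref{sec:adapt} do not use the arrival rates, and for a suitable $\alpha=\alpha(\epsilon)$ they have loss at most $\epsilon$ and overdraft $O(1)$, $(\kappa+o(1))\log(1/\epsilon)$ and $(K+o(1))/\epsilon$, respectively. \fin
\end{theorem}

The proof is completed in Section~\ref{sec:tight}. In the simplest degenerate case, $K$ has a closed form, derived in Appendix~\ref{app:seg}.

\begin{corollary}\label{cor:seg}
Suppose $\Lambda$ is the segment from $\delta^0$ to $\delta^0+v$, with $v\ne0$. Put $v_\pm=\max_i[\pm v_i]^+$ and $\sigma^2=\min_{p\in\cP}\sum_\pi p_\pi E[(v\cdot X_\pi)^2]$. Then
\[
K=\frac{\sigma^2}{4(v_++v_-)} .
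\]
\fin
\end{corollary}

\begin{remark}\label{rem:ex}
All three cases occur with one keyword, one webpage slot, and $n$ clients that have equal bids, equal click-through rates and integer budgets. Let $Y$ be the total charge in a cycle in which every query receives an ad. Then $D(\delta)=\delta\cdot b+E[Y]\,[1-\min_i\delta_i]^+$.

If $E[Y]<\one\cdot b$, then $\Lambda=\{0\}$. If $E[Y]=\one\cdot b$, then $\Lambda$ is the segment from $0$ to $\one$, and $K=\operatorname{Var}(Y)/4$. If $E[Y]>\one\cdot b$, then $\Lambda=\{\one\}$ and $\kappa=1/\theta_0$, where $\theta_0>0$ solves $\psi(\theta_0)=\theta_0\,\one\cdot b$ for the increasing concave function $\psi(t)=-\log E[e^{-tY}]$.

To verify the last value, note that $H(\theta)=\theta\cdot b-\psi(\max_i\theta_i)$ for $\theta\ge0$. Thus $\theta_0\one\in\Theta$, which gives $\kappa\ge1/\theta_0$. Conversely, every $\theta\in\Theta$ has $\max_i\theta_i\ge\theta_0$ and hence $\theta\cdot b\ge\theta_0\,\one\cdot b$. So $b/(\theta_0\,\one\cdot b)\in\cX$. \fin
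\end{remark}

\begin{remark}
The multi-client lower bound \cite[Theorem~3]{TS} needs the additional hypothesis $\Lambda\ne\{0\}$. In Remark~\ref{rem:ex}, take $b=(1,1)$ and $E[Y]=3/2$. Either client alone can exhaust its budget, as is assumed there. Discard each query with probability $\epsilon/2$, and otherwise give it to a uniformly random client. The loss is $3\epsilon/4$, but each queue is a reflected random walk with drift at most $-1/4$. The expected overdraft therefore stays bounded. \fin
\end{remark}

\section{Online Algorithms and Performance Analysis}\label{sec:alg}
When $\Lambda=\{\delta^*\}$, the convex piecewise linear function $D$ has a sharp minimum. That is, for some $\gamma>0$,
\begin{equation}\label{eq:sharp}
D(\delta)\ge R^*+\gamma\|\delta-\delta^*\|\qquad(\delta\ge0).
\end{equation}

\subsection{The Matching Algorithm Has Optimal Order}
The algorithm of \cite{TS} has a threshold $B\ge1$, written $1/\epsilon$ there. Throughout cycle $k$ it uses $\delta$-optimal matchings for $\delta=Q(k)/B$.

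\begin{theorem}\label{thm:mw}
The matching algorithm has $Q_i(k)\le B+Nr_{\max}$ on every sample path, and $\bar\ell\le C/B$. If $\Lambda=\{\delta^*\}$, then also
\[
\bar\ell\le Ce^{-\zeta B},\qquad |\bar Q-B\,\one\cdot\delta^*|\le C .
\]
\fin
\end{theorem}

The first sentence is the result of \cite{TS}. The second follows by combining the attraction argument of \cite{HN} with \eqref{eq:costup}. Appendix~\ref{app:mw} proves both. Taking $B$ of order $\log(1/\epsilon)$ in cases (a) and (b), and of order $1/\epsilon$ in case (c), gives the orders in Theorem~\ref{thm:main}.

\subsection{Steering to a Point of the Overdraft Region}\label{sec:steer}
In this subsection $\Lambda=\{\delta^*\}$. The matching algorithm holds the queues near $B\delta^*$, which need not be the best location. Let $\cK=\{\theta\in\bbR^n:\theta_i\le0\text{ for }i\notin I\}$.

\begin{lemma}\label{lem:H}
There is $\rho_0>0$ such that $H(\theta)<0$ for all $\theta\in\cK$ with $0<\|\theta\|\le\rho_0$. The region $\cX$ is closed and nonempty, and every $x\in\cX$ has $x_i>0$ for $i\in I$. Hence $\kappa<\infty$, and $\kappa>0$ if and only if $\delta^*\ne0$. \fin
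\end{lemma}

Fix $x\in\cX$ supported on $I$, and fix $t\in(0,1)$. Choose $u\ge2$ with $tn^{1/u}<1$. For a small $\rho>0$, define
\[
G(y)=\Big(\sum_{i\in I}\big(t[-y_i]^+/x_i\big)^u+(\rho\|y\|)^u\Big)^{1/u}.
\]

\noindent\hrulefill\\
\textbf{Steering Algorithm:} (with parameter $B\ge0$)

In cycle $k$, let $y=Q(k)-Bx$. If $y\ne0$, use a plan in $\Pi^*$ that attains $H(-\nabla G(y))$. Otherwise, use any plan in $\Pi^*$.

\noindent\hrulefill

\begin{theorem}\label{thm:steer}
For a suitable $\rho$, there is a constant $C$, depending on $x$ and $t$ but not on $B$, such that
\[
\limsup_{k\to\infty}E[e^{G(Q(k)-Bx)}]\le C,\qquad \limsup_{k\to\infty}E\|Q(k)-Bx\|\le C,\qquad \bar\ell\le Ce^{-tB}.
\]
If $\delta^*=0$, then $\bar\ell=0$. \fin
\end{theorem}

Lemma~\ref{lem:H} and Theorem~\ref{thm:steer} are proved in Appendix~\ref{app:steer}.

\subsection{An Adaptive Algorithm for All Instances}\label{sec:adapt}
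We now attach a price $\alpha\in(0,1]$ to overdraft and minimize loss plus $\alpha$ times overdraft.

\begin{lemma}\label{lem:dp}
There are a number $\eta(\alpha)$ and a nondecreasing function $h$ on $\mathbb Z_+^n$ such that $0\le h(Q)\le C\|Q\|(1+\alpha\|Q\|)$ and
\begin{equation}\label{eq:acoe}
\eta(\alpha)+h(Q)=\alpha\,\one\cdot Q+\min_\pi\big\{\ell(\pi)+E[h([Q+X_\pi]^+)]\big\}.
\end{equation}
Every minimizing plan almost surely charges nothing to clients with $Q_i>C/\alpha$. The constant $C$ does not depend on the arrival rates. \fin
\end{lemma}

\noindent\hrulefill\\
\textbf{Adaptive Algorithm $\varpi_\alpha$:}

Epoch $j\ge0$ consists of the cycles $2^j-1\le k<2^{j+1}-1$. At its start, estimate the arrival rates by their empirical frequencies, after adding one to the count of each keyword and of the outcome ``no query.'' Take a solution of \eqref{eq:acoe}, as in Lemma~\ref{lem:dp}, for the estimated rates. In each cycle of the epoch, use a plan that attains its minimum at $Q(k)$.

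\noindent\hrulefill

\begin{theorem}\label{thm:learn}
Under $\varpi_\alpha$, we have $Q_i(k)\le C/\alpha+Nr_{\max}$ for all $i$ and $k$. Every steady state of $\varpi_\alpha$ satisfies
\[
E[\ell(\pi)]+\alpha E[\one\cdot Q]\le\eta(\alpha),
\]
where $\eta(\alpha)$ is computed from the true rates. In particular, $\eta(\alpha)\ge0$. \fin
\end{theorem}

\begin{theorem}\label{thm:eta}
As $\alpha\to0$, the quantity $\eta(\alpha)$ is at most $C\alpha$ in case (a), at most $(\kappa+o(1))\alpha\log(1/\alpha)$ in case (b), and at most $(\Gamma+o(1))\sqrt\alpha$ in case (c). \fin
\end{theorem}

These three statements are proved in Appendices~\ref{app:dp}--\ref{app:eta}.

\section{Universal Lower Bounds on the Expected Overdraft}\label{sec:lb}
It suffices to prove lower bounds for steady states. They then apply to every algorithm.

\subsection{A Unique Optimal Price}
\begin{theorem}\label{thm:lb1}
Let $\Lambda=\{\delta^*\}$. Consider a sequence of steady states with loss at most $\epsilon$, where $\epsilon\to0$. Every limit point of $E[Q]/\log(1/\epsilon)$ lies in $\cX$. Consequently, $Q^*(\epsilon)\ge(\kappa-o(1))\log(1/\epsilon)$. \fin
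\end{theorem}

\begin{IEEEproof}
Fix $\theta\in\Theta$ and $t>1$. For $\pi\in\Pi^*$, Jensen's inequality gives
\[
E[e^{-t\theta\cdot X_\pi}]\ge\big(E[e^{-\theta\cdot X_\pi}]\big)^t\ge1 .
\]
The first inequality is strict unless $\theta\cdot X_\pi$ is constant. If it is constant, a quiet cycle shows that it is negative, and then the second inequality is strict. Hence $H(t\theta)>0$.

Let $\varphi(y)=e^{-t\theta\cdot y}$. Then $\varphi(Q)\le1$ and $\varphi(Q+X)\le C$. If the cycle is not costly, then $\theta\cdot U=0$, so $\varphi(Q')=\varphi(Q+X)$. By \eqref{eq:costlow},
\[
E[\varphi(Q)]=E[\varphi(Q')]\ge E\big[\varphi(Q+X)1_{\{\pi\in\Pi^*\}}\big]-C\epsilon\ge e^{H(t\theta)}E[\varphi(Q)]-C\epsilon .
\]
Thus $E[\varphi(Q)]\le C\epsilon$, with $C$ depending on $t$ and $\theta$. Jensen's inequality now yields $t\theta\cdot E[Q]\ge\log(1/\epsilon)-C$. Every limit point $x$ therefore has $t\theta\cdot x\ge1$, and we let $t\downarrow1$.

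If the last assertion failed, we could find steady states for which $E[Q]/\log(1/\epsilon)$ has a limit point $x$ with $\one\cdot x<\kappa$. This contradicts $x\in\cX$.
\end{IEEEproof}

Together, Theorems~\ref{thm:steer} and~\ref{thm:lb1} show that $\cX$ is exactly the set of per-client overdraft allowances, in units of $\log(1/\epsilon)$, that can be met asymptotically.

\subsection{Multiple Optimal Prices}
By \eqref{eq:proj}, the projected queue $PQ$ has no drift as long as costly cycles are avoided. We first show that it cannot be kept still.

\begin{lemma}\label{lem:noise}
If $W\ne\{0\}$, then $\sigma_0^2:=\min_{p\in\cP}\sum_\pi p_\pi E\|PX_\pi\|^2>0$, and $\Gamma>0$. \fin
\end{lemma}

\begin{IEEEproof}
Suppose some $p\in\cP$ has $PX_\pi=0$ almost surely for every $\pi$ in its support. Choose $v\in W\setminus\{0\}$, and let $\hat v=(|v_1|,\dots,|v_n|)$. We will show that $\hat v\in W$. This is a contradiction, because $\hat v\cdot X_\pi<0$ in a quiet cycle.

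Call $(q,M)$ \emph{used} if some plan in the support of $p$ answers $q$ by $M$ with positive probability. A used $M$ is $\delta^*$-optimal. Moreover,
\begin{equation}\label{eq:det}
c_{qis}=1\quad\text{whenever $(q,M)$ is used, $(i,s)\in M$ and $v_i\ne0$.}
\end{equation}
Otherwise, take two outcomes of the cycle that differ only in this click and have no later queries. Both have positive probability, and they give different values of $v\cdot X_\pi$.

Next, let $(q,M)$ be used, and let $M'$ be any $\delta^*$-optimal matching for $q$. We claim that
\begin{equation}\label{eq:exch}
\hat v\cdot a(q,M')\le\hat v\cdot a(q,M).
\end{equation}
The symmetric difference of $M$ and $M'$ splits into alternating paths and cycles. Switching $M$ along one of them gives another matching. None of these switches increases the weight $(\one-\delta^*)\cdot a$, and their weight changes sum to zero. So each switch gives a $\delta^*$-optimal matching.

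Let $d$ be the change in $a(q,M)$ under one switch. Apply \eqref{eq:proj} to two plans in $\Pi^*$ that differ only by this switch, made in the first time slot. This gives $v\cdot d=0$. By \eqref{eq:det}, a client with $v_i\ne0$ can have $d_i>0$ only if it is unmatched in $M$. A component contains at most one client unmatched in $M$. Indeed, such a client is an endpoint of a path, and a path joining two clients has even length, so one of its end edges lies in $M$. Hence at most one index has $v_i\neq0$ and $d_i>0$. If there is one, then $v\cdot d=0$ gives $|v_i|d_i\le\sum_{j\ne i}|v_j||d_j|$. In either case $\hat v\cdot d\le0$. Summing over the components proves \eqref{eq:exch}.

Let $\delta=\delta^*-t\hat v$ for a small $t>0$. By \eqref{eq:proj}, $\delta$ is nonnegative and supported on $I$. By \eqref{eq:exch}, every used matching is $\delta$-optimal. Since $\sum_\pi p_\pi m_\pi$ vanishes on $I$,
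\[
D(\delta)=\sum_\pi p_\pi(\one\cdot\lambda_\pi-\delta\cdot m_\pi)=R^* .
\]
Thus $\delta\in\Lambda$ and $\hat v\in W$. This contradiction and the compactness of $\cP$ prove $\sigma_0^2>0$.

Finally, let $f(x)=\delta^*\cdot x+t\sqrt{1+\|Px\|^2}$. For small $t>0$, it belongs to $\cF$, and $\nabla^2f(x)\succeq t(1+\|x\|^2)^{-3/2}P$. Therefore
\[
\Gamma\ge\inf_{x\ge0}\Big\{\tfrac12t\sigma_0^2(1+\|x\|^2)^{-3/2}+\one\cdot x\Big\}>0 .
\]
\end{IEEEproof}

\begin{remark}
Only this lemma uses the exchange property of matchings. Theorem~\ref{thm:main} also holds when each $\cM_q$ is an arbitrary family of matchings closed under removing an ad, provided that all $c_{qis}<1$. In that case \eqref{eq:det} says that a client with $v_i\ne0$ is never charged, whereas its budget constraint is tight. \fin
\end{remark}

\begin{theorem}\label{thm:lb2}
Let $\Gamma'<\Gamma$. For all sufficiently small $\alpha>0$, every steady state satisfies
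\[
E[\ell(\pi)]+\alpha E[\one\cdot Q]\ge\Gamma'\sqrt\alpha .
\]
\fin
\end{theorem}

\begin{IEEEproof}
Suppose not. Writing $B=\alpha^{-1/2}$ and $x=Q/B$, we obtain a sequence $B\to\infty$ and steady states with
\begin{equation}\label{eq:contra}
B\,E[\ell(\pi)]+E[\one\cdot x]\le\Gamma'.
\end{equation}

Choose $f\in\cF$ with $\inf(\cL f+\one\cdot x)>\Gamma'$. We may assume that its derivatives of orders one to three are bounded. To see this, replace $f$ by $\int f(x+z)\omega(z)\,dz$, where $\omega$ is a smooth probability density with compact support in $(0,\rho)^n$. The new function lies in $\cF$ because $\Lambda$ is convex. Its derivatives are bounded because $\nabla f$ is bounded. Since $\cL$ is concave in the Hessian, the infimum decreases by at most $n\rho$.

Put $d=X+U$, which is bounded. Stationarity and Taylor's formula give
\[
0=B^2E[f(x+d/B)-f(x)]=B\,E[\nabla f(x)\cdot d]+\tfrac12E[d^\top\nabla^2f(x)d]+O(1/B).
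\]
Since $\nabla f(x)\in\Lambda$ and $U\ge0$, property \eqref{eq:char} gives
\[
E[\nabla f(x)\cdot d]\ge E[\nabla f(x)\cdot m_\pi]\ge-E[\ell(\pi)].
\]
Hence
\begin{equation}\label{eq:second}
B\,E[\ell(\pi)]\ge\tfrac12E[d^\top\nabla^2f(x)d]-O(1/B).
\end{equation}

By \eqref{eq:contra}, the laws of $(x,\pi,X,U)$ are tight. Pass to a weak limit, and write $E_\infty$ for expectation under it. Given $(x,\pi)$, the vector $X$ still has the law of $X_\pi$. By \eqref{eq:costlow}, the limit has $\pi\in\Pi^*$ and $U_i=0$ for $i\in I$ almost surely. Thus $Pm_\pi=PU=0$ by \eqref{eq:proj}.

We claim that the conditional law of $\pi$ given $Px$ lies in $\cP$ almost surely. For any smooth compactly supported $F$, stationarity gives $B\,E[F(x+d/B)-F(x)]=0$. In the limit,
\[
E_\infty[\nabla F(x)\cdot(m_\pi+U)]=0 .
\]
Take $F(x)=\phi(Px)\,x_i\,\chi(x/\tau)$, where $\phi$ and $\chi$ are smooth and compactly supported and $\chi=1$ near the origin. The term involving $\nabla\phi$ vanishes because $P(m_\pi+U)=0$. The term involving $\nabla\chi$ is bounded uniformly in $\tau$ and tends to zero pointwise as $\tau\to\infty$. Therefore $E_\infty[\phi(Px)(m_\pi+U)_i]=0$ for all $\phi$ and $i$. This means that
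\[
E_\infty[m_\pi\mid Px]=-E_\infty[U\mid Px].
\]
The right side is nonpositive and vanishes on $I$. Complementary slackness proves the claim.

Since $\nabla f-\delta^*$ takes values in $W$, the function $f(x)-\delta^*\cdot x$ depends only on $Px$. So $\nabla^2f(x)$ is a function of $Px$, and it equals $P\nabla^2f(x)P$. Conditioning on $Px$ and using the claim, we get
\[
\tfrac12E_\infty[d^\top\nabla^2f(x)d]=\tfrac12E_\infty[\tr(S_\pi\nabla^2f(x))]\ge E_\infty[\cL f(x)].
\]
Now \eqref{eq:contra}, \eqref{eq:second} and Fatou's lemma give $\Gamma'\ge E_\infty[\cL f(x)+\one\cdot x]>\Gamma'$, a contradiction.
\end{IEEEproof}

\subsection{Tightness of the Lower Bounds}\label{sec:tight}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
In case (a), Theorem~\ref{thm:steer} gives $Q^*(0)<\infty$. By Theorems~\ref{thm:learn} and~\ref{thm:eta} and \eqref{eq:costlow}, $\varpi_\alpha$ has loss at most $C\alpha$ and overdraft at most $C$.

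In case (b), Lemma~\ref{lem:H} gives $0<\kappa<\infty$, and Theorem~\ref{thm:lb1} is the lower bound. By Theorems~\ref{thm:learn} and~\ref{thm:eta},
\[
\bar\ell(\varpi_\alpha)\le(\kappa+o(1))\alpha\log(1/\alpha),\qquad \bar Q(\varpi_\alpha)\le(\kappa+o(1))\log(1/\alpha).
\]
The choice $\alpha=\epsilon/\log^2(1/\epsilon)$ gives the upper bound.

In case (c), Lemma~\ref{lem:noise} gives $\Gamma>0$. Applying Theorem~\ref{thm:lb2} to the matching algorithm with $B=\alpha^{-1/2}$ gives $\Gamma<\infty$. For a steady state with loss at most $\epsilon$, Theorem~\ref{thm:lb2} with $\alpha=(2\epsilon/\Gamma)^2$ yields
\[
E[\one\cdot Q]\ge\frac{(2-o(1))\epsilon-\epsilon}{\alpha}=\frac{K-o(1)}{\epsilon}.
\]

For the upper bound, consider steady states of $\varpi_\alpha$ as $\alpha\to0$. Let $(w_1,w_2)$ be any limit point of $\big(E[\ell(\pi)]/\sqrt\alpha,\ \sqrt\alpha\,E[\one\cdot Q]\big)$. Theorems~\ref{thm:learn} and~\ref{thm:eta} show that these pairs are bounded and that $w_1+w_2\le\Gamma$. Theorem~\ref{thm:lb2}, with $t\alpha$ in place of $\alpha$, gives $w_1+tw_2\ge\Gamma\sqrt t$ for every $t>0$. Equality holds at $t=1$, and differentiating there gives $w_1=w_2=\Gamma/2$. Thus
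\[
\bar\ell(\varpi_\alpha)\sim\frac{\Gamma\sqrt\alpha}{2},\qquad \bar Q(\varpi_\alpha)\sim\frac{\Gamma}{2\sqrt\alpha}.
\]
Choose $\alpha$ so that $\Gamma\sqrt\alpha/2=(1-o(1))\epsilon$, with the $o(1)$ term decreasing slowly enough that the loss is at most $\epsilon$. The overdraft is then $(K+o(1))/\epsilon$.
\end{IEEEproof}

\section{Conclusions}\label{sec:con}
The least overdraft compatible with a revenue loss of $\epsilon$ is bounded, asymptotic to $\kappa\log(1/\epsilon)$, or asymptotic to $K/\epsilon$, according to whether the set of optimal prices is the origin, another single point, or larger. Both constants can be attained without knowing the arrival rates.

These results concern long-run averages for a fixed instance. The error terms, and the tuning of $\alpha$ to a prescribed $\epsilon$, depend on the instance. We have not determined the second-order terms. We also leave open whether a computationally efficient algorithm can attain $K$ when $\Lambda$ has high dimension.

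\appendix
\subsection{Proof of Theorem~\ref{thm:mw}}\label{app:mw}
A client with $Q_i>B$ has negative weight and is not shown. This gives the sample-path bound. Let $\delta=Q/B$, and let $\pi$ be the chosen plan. Then $\ell(\pi)+\delta\cdot m_\pi=R^*-D(\delta)\le0$, so
\[
\ell(\pi)+\frac{E\|[Q+X_\pi]^+\|^2-\|Q\|^2}{2B}\le\frac{E\|X_\pi\|^2}{2B}.
\]
Summing over cycles gives $\bar\ell\le C/B$.

Now let $\Lambda=\{\delta^*\}$, and put $y=Q-B\delta^*$. By \eqref{eq:dual} and \eqref{eq:sharp},
\[
y\cdot m_\pi\le B(R^*-D(\delta))\le-\gamma\|y\| .
\]
For $y\ne0$, the next value $y'$ satisfies
\[
\|y'\|\le\|y+X_\pi\|\le\|y\|+\frac{y\cdot X_\pi}{\|y\|}+\frac{\|X_\pi\|^2}{2\|y\|}.
\]
Since $X_\pi$ is bounded, a small $\zeta>0$ gives $E[e^{\zeta\|y'\|}]\le e^{-\zeta\gamma/2}e^{\zeta\|y\|}+C$ for every $y$. Hence $\limsup_kE[e^{\zeta\|y(k)\|}]\le C$, which proves the estimate for $\bar Q$.

Choose $\rho>0$ smaller than every $\delta_i^*/2$, $i\in I$, and so small that all plans attaining $D(\delta)$ lie in $\Pi^*$ when $\|\delta-\delta^*\|\le\rho$. For large $B$, a cycle with $\|y\|\le\rho B$ is not costly. Markov's inequality and \eqref{eq:costup} give $\bar\ell\le Ce^{-\zeta\rho B}$. Enlarging $C$ covers the remaining values of $B$.

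\subsection{Proofs of Lemma~\ref{lem:H} and Theorem~\ref{thm:steer}}\label{app:steer}
Let $\theta\in\cK$. For small $\tau>0$, we have $\delta^*-\tau\theta\ge0$ and
\[
D(\delta^*-\tau\theta)-R^*=\tau\max_{\pi\in\Pi^*}\theta\cdot m_\pi .
\]
By \eqref{eq:sharp}, this maximum is at least $\gamma\|\theta\|$. Since $X_\pi$ is bounded, $H(\theta)\le-\gamma\|\theta\|+C\|\theta\|^2$. This gives $\rho_0$. It follows that $\Theta$ stays away from the origin, so a large multiple of $\one$ lies in $\cX$. The set $\cX$ is closed by definition. For $i\in I$, quiet cycles show that $\tau e_i\in\Theta$ for large $\tau$. Hence $x_i>0$ on $\cX$, and the lemma follows.

For the theorem, let $Z$ be the set of $\theta\ge0$ that are supported on $I$ and satisfy $\theta\cdot x\le tn^{1/u}$. It is compact and disjoint from $\Theta$, so $H<0$ on $Z\setminus\{0\}$. By Lemma~\ref{lem:H} and continuity, we can choose $\rho>0$ so that $H<0$ at every nonzero point of $\cK$ within distance $\rho$ of $Z$. By compactness, $H\le-2\zeta$ on
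\[
Z'=\{\theta\in\cK:\operatorname{dist}(\theta,Z)\le\rho,\ \|\theta\|\ge\rho\}
\]
for some $\zeta>0$.

The function $G$ is positively homogeneous of degree one, is $C^1$ away from the origin, and satisfies $G(y)\ge\rho\|y\|$. Let $y=Q-Bx\ne0$, and put $z_i=t[-y_i]^+/(x_iG(y))$ for $i\in I$. Then
\[
\theta:=-\nabla G(y)=\sum_{i\in I}\frac{t}{x_i}z_i^{u-1}e_i-\rho'\frac{y}{\|y\|}\qquad\text{for some }\rho'\in(0,\rho].
\]
Since $\sum_iz_i^u\le1$, H\"older's inequality shows that the sum lies in $Z$. Since $y_i=Q_i\ge0$ for $i\notin I$, we have $\theta\in\cK$. Euler's identity $-\theta\cdot y=G(y)$ gives $\|\theta\|\ge\rho$. Thus $\theta\in Z'$.

The gradient of $G$ is homogeneous of degree zero and uniformly continuous on the unit sphere. Hence $G(y+X_\pi)-G(y)+\theta\cdot X_\pi\to0$ uniformly as $\|y\|\to\infty$. The next state is $y'=\max(y+X_\pi,-Bx)$, coordinatewise. This truncation only moves negative coordinates toward zero, so $G(y')\le G(y+X_\pi)$. Since the chosen plan attains $H(\theta)\le-2\zeta$,
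\[
E[e^{G(y')}]\le e^{-\zeta}e^{G(y)}+C
\]
for all states, where $C$ accounts for bounded $y$ and does not depend on $B$. Iteration proves the first bound of the theorem. The second follows from $G(y)\ge\rho\|y\|$.

All plans used lie in $\Pi^*$. A costly cycle therefore requires $Q_i<\lceil b_i\rceil$ for some $i\in I$, and then $G(y)\ge tB-C$. Markov's inequality and \eqref{eq:costup} give the third bound. If $I$ is empty, no cycle is costly, so $\bar\ell=0$.

\subsection{Proof of Lemma~\ref{lem:dp}}\label{app:dp}
For $\beta\in(1/2,1)$, let $V$ be the optimal $\beta$-discounted cost with one-cycle cost $\ell(\pi)+\alpha\,\one\cdot Q$. The queues grow at most linearly, so $V$ is finite and is the limit of value iteration. It is therefore nondecreasing, and
\[
V(Q)=\alpha\,\one\cdot Q+\min_\pi\{\ell(\pi)+\beta E[V([Q+X_\pi]^+)]\}.
\]
Since $|\ell|\le C$, we have $(1-\beta)V\ge-C$. Showing no ads gives $(1-\beta)V(0)\le C$.

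Let $P_+=\Pr(\tb\ge\one)>0$. Using the plan that shows no ads, together with monotonicity, we find
\[
\beta P_+\big(V(Q)-V([Q-\one]^+)\big)\le R^*+\alpha\,\one\cdot Q-(1-\beta)V(Q)\le C(1+\alpha\|Q\|).
\]
Applying this $\max_iQ_i$ times gives $0\le V(Q)-V(0)\le C\|Q\|(1+\alpha\|Q\|)$. None of these constants depends on $\beta$ or on the arrival rates. Along a subsequence $\beta\uparrow1$, the function $V-V(0)$ converges pointwise to some $h$, and $(1-\beta)V(0)$ converges to some $\eta(\alpha)$. Transitions have finite support, so \eqref{eq:acoe} follows.

We next show by induction on $j$ that
\[
h(Q+e_i)-h(Q)\ge j\alpha\qquad\text{whenever }Q_i\ge j\lceil b_i\rceil .
\]
The case $j=0$ is monotonicity. Let $Q_i\ge(j+1)\lceil b_i\rceil$, and let $\pi$ attain the minimum at $Q+e_i$. Using $\pi$ at $Q$ as well gives
\[
h(Q+e_i)-h(Q)\ge\alpha+E\big[h([Q+X_\pi]^++e_i)-h([Q+X_\pi]^+)\big]\ge(j+1)\alpha .
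\]

Take $j=\lfloor1/\alpha\rfloor+1$, and suppose that $Q_i\ge(j+1)\lceil b_i\rceil$. If a plan charges client $i$ with positive probability, withhold that client's ads and simulate their clicks privately. The other charges keep their joint law. The term $\ell$ rises by $E[A_i]$, while the expected value of $h$ falls by at least $j\alpha E[A_i]>E[A_i]$. The modified rule is a mixture of plans, so the original plan was not a minimizer.

\subsection{Proof of Theorem~\ref{thm:learn}}\label{app:learn}
Estimated and true rates give positive probability to the same outcomes. By Lemma~\ref{lem:dp}, the minimizing plans for either set of rates leave the finite box
\[
\cQ=\{Q\in\mathbb Z_+^n:Q_i\le C/\alpha+Nr_{\max}\text{ for all }i\}
\]
invariant. This proves the first assertion.

Let $(\eta_j,h_j)$ be the solution used in epoch $j$, and let $(\eta,h)$ be the true one. Let $\Delta_j$ be the largest difference between the estimated and true values of $\ell(\pi)+E[\tilde h([Q+X_\pi]^+)]$. Here $Q$ ranges over $\cQ$, $\pi$ over $\Pi$, and $\tilde h$ over all functions obeying the growth bound of Lemma~\ref{lem:dp}. The laws of the $X_\pi$ are continuous in the rates, and so is $R^*=\min_{[0,1]^n}D$. Thus $\Delta_j$ is uniformly bounded and tends to zero almost surely.

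Choose $Q\in\cQ$ maximizing $h_j-h$, and let $\pi$ be a true minimizer at $Q$. Subtracting the two equations \eqref{eq:acoe}, we obtain
\[
\eta_j-\eta\le\Delta_j+E[(h_j-h)([Q+X_\pi]^+)]-(h_j-h)(Q)\le\Delta_j .
\]
Consequently, each cycle $k$ of epoch $j$ satisfies
\[
E[\ell(\pi(k))+\alpha\,\one\cdot Q(k)]\le\eta+2E[\Delta_j]+E[h_j(Q(k))-h_j(Q(k+1))].
\]
Sum over $k<T$. The last term telescopes within epochs and contributes $O(\log T)$, and the terms $E[\Delta_j]$ contribute $o(T)$. Dividing by $T$ proves the inequality for steady states. Finally, $\eta\ge0$ follows from \eqref{eq:costlow}.

\subsection{Proof of Theorem~\ref{thm:eta}}\label{app:eta}
Equation \eqref{eq:acoe} implies that, for all $Q$ and $\pi$,
\begin{equation}\label{eq:sub}
\ell(\pi)+\alpha\,\one\cdot Q+E[h([Q+X_\pi]^+)]-h(Q)\ge\eta(\alpha).
\end{equation}
In cases (a) and (b), sum this along the steering algorithm for an $x\in\cX$ with $\one\cdot x=\kappa$. Such an $x$ is supported on $I$. By Theorem~\ref{thm:steer}, $E[h(Q(k))]$ stays bounded, so $\eta(\alpha)\le\bar\ell+\alpha\bar Q$. In case (a), this is at most $C\alpha$. In case (b), taking $B=t^{-1}\log(1/\alpha)$ gives
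\[
\eta(\alpha)\le(\kappa/t)\,\alpha\log(1/\alpha)+C\alpha,
\]
where $C$ depends on $t$. Since $t<1$ is arbitrary, the claim follows.

In case (c), put $B=\alpha^{-1/2}$, and extend $h$ to $\bbR^n$ by $h(y)=h([\lfloor y\rfloor]^+)$. The vector $X_\pi$ is integer valued, so \eqref{eq:sub} remains valid with any real vector $y\ge0$ in place of $Q$. Fix $\rho>0$ and a smooth probability density $\omega$ with compact support in $(0,\rho)^n$. Define
\[
f_B(x)=\frac1B\int h(B(x+z))\,\omega(z)\,dz .
\]
Then $\nabla f_B\ge0$. By Lemma~\ref{lem:dp}, the functions $h(Bx)/B$ are locally bounded, uniformly in $B$. So the same is true of $f_B$ and of each of its derivatives.

Integrate \eqref{eq:sub} at $y=B(x+z)$ against $\omega$, and expand $f_B(x+X_\pi/B)$ to second order. For $x\ge0$ and every $\pi$, this gives
\begin{equation}\label{eq:taylor}
\ell(\pi)+\nabla f_B(x)\cdot m_\pi+\frac1B\Big(\tfrac12\tr(S_\pi\nabla^2f_B(x))+\one\cdot x+n\rho\Big)\ge\eta(\alpha)-O(B^{-2}),
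\end{equation}
locally uniformly in $x$. Take a sequence $B\to\infty$ along which $B\eta(\alpha)$ tends to its upper limit and $f_B$ converges locally in $C^2$ to some $f$. Since $\eta(\alpha)\ge0$, the limit of \eqref{eq:taylor} is $\ell(\pi)+\nabla f(x)\cdot m_\pi\ge0$ for all $\pi$ and all $x\ge0$. By \eqref{eq:char}, $f\in\cF$.

Now average \eqref{eq:taylor} over any $p\in\cP$. The first term averages to zero, and the second to a nonpositive number. Multiplying by $B$ and passing to the limit yields
\[
\cL f(x)+\one\cdot x+n\rho\ge\limsup_{\alpha\to0}\frac{\eta(\alpha)}{\sqrt\alpha}\qquad(x\ge0).
\]
The upper limit is therefore at most $\Gamma+n\rho$, and $\rho$ is arbitrary.

\subsection{Proof of Corollary~\ref{cor:seg}}\label{app:seg}
The functions in $\cF$ are those of the form $f(x)=\delta^0\cdot x+\phi(v\cdot x)$ with $0\le\phi'\le1$ on the interval $J=\{v\cdot x:x\ge0\}$. At $z=v\cdot x$, we have $\cL f=\sigma^2\phi''(z)/2$ if $\phi''(z)\ge0$, and $\cL f<0$ otherwise. For $z\in J$, let $w(z)$ be the least value of $\one\cdot x$ subject to $x\ge0$ and $v\cdot x=z$. It equals $z/v_+$ for $z>0$ and $-z/v_-$ for $z<0$.

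Let $\Gamma'>0$. If $\cL f+\one\cdot x\ge\Gamma'$ everywhere, then $\phi''\ge2(\Gamma'-w)/\sigma^2$ on the interval where $w<\Gamma'$. Integrating over this interval gives
\[
\frac{(\Gamma')^2(v_++v_-)}{\sigma^2}\le1 .
\]
Conversely, if this inequality holds, then the choice $\phi''=2[\Gamma'-w]^+/\sigma^2$ can be integrated with $0\le\phi'\le1$. It gives $\cL f+\one\cdot x\ge\Gamma'$ everywhere. Hence $\Gamma^2=\sigma^2/(v_++v_-)$, and $K=\Gamma^2/4$ has the stated value.

\end{document}
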